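# SPACES FROM LOCAL SECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fairbanks, Carlson and Spivak proved that the comonads on $\mathbf{Set}$ arising from topological spaces are exactly the density comonads of diagrams of subsets, as part of an equivalence between eight conditions. We give a short elementary proof of the whole equivalence, including the identification of the topology that a diagram generates. It rests on the fact that two local sections of a coalgebra agree on an open set. No comonadicity or adjoint lifting theorem is used, and the equivalence relation defining a density comonad is never computed.

## Introduction

A sheaf is assembled from its local sections. The coalgebras of an arbitrary comonad on $\mathbf{Set}$ also have local sections, and the comonad comes from a space exactly when there are enough of them.

### Topological spaces

A space $Y$ determines a comonad $Y^\circ$ on $\mathbf{Set}$, whose value at $A$ is the set of germs of $A$-valued functions on $Y$. Fairbanks, Carlson and Spivak [FCS, Theorem 1.2.6] characterize these comonads in several ways. Their principal criterion is that the comonad be the density comonad of a diagram whose colimit cocone consists of injections. The diagram is then a subbasis of the space [FCS, Proposition 1.2.1].

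This parallels Ahman and Uustalu's description of small categories as polynomial comonads [AU]. Its closest predecessor is Garner's construction of an ionad from a basis [Gar, §3], which requires the diagram to be flat. Density comonads, and the view of their coalgebras as objects glued from charts, go back to Appelgate and Tierney [AT].

The proof in [FCS] draws on the crude comonadicity theorem, the adjoint triangle theorem, Barr's theorem on coregularity of coalgebra categories, and Dubuc's universal property of density comonads. We need none of these.

### Local sections

Let $C$ be a comonad on $\mathbf{Set}$. Every coalgebra $E$ has a topology and a unique map $p$ to the terminal coalgebra $X$. We compare all eight conditions with a single one: *$p$ is locally injective on every coalgebra*.

For a density comonad this condition is easy to check. Each cofree coalgebra is covered by images of the sets in the diagram, and $p$ is injective on these images as soon as the colimit cocone is injective. Every other coalgebra is an open subset of a cofree one.

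In the other direction, evaluation maps the germs of local sections of $E$ injectively into $E$, because two sections agree on an open set. If $p$ is locally injective, evaluation is also surjective. This bijection identifies $C$ with $X^\circ$ and its coalgebras with sheaves.

### Outline and contributions

The Background lists the textbook facts we assume and draws two consequences from the definition of a density comonad. Section 1.1 topologizes coalgebras, Section 1.2 treats local sections, and Section 1.3 proves the theorem. Appendix A explains how its subbasis condition must be read.

The theorem belongs to [FCS], and our contribution is the shorter proof. Several ingredients are known. The topology on coalgebras is due to Gumm and Schröder [GS] and depends on Trnková's intersection theorem [Trn], whose usual proof by retractions we include. Section 1.2 transplants the classical adjunction between sheaves and bundles [MM, §II.6]; its conclusions appear in [FCS, Propositions 1.2.4 and 1.2.5] with different proofs. A direct comparison of subbasic germs with ordinary germs is given in [FCS, Remark 1.2.3], and our covering argument makes that comparison unnecessary. We do not treat the results of [FCS] on continuous maps.

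## Background

### I.1 Comonads

Let $(C,\varepsilon,\delta)$ be a comonad on $\mathbf{Set}$. A *coalgebra* is a set $E$ with a function $h=h_E\colon E\to CE$ such that $\varepsilon h=\mathrm{id}$ and $\delta h=C(h)h$. A *coalgebra map* $k\colon E\to E'$ is a function with $h_{E'}k=C(k)h_E$. These form the category $\mathbf{Set}^C$. We use two standard facts [Rie, §§5.2 and 5.6, dualized].

**(C1)** The coalgebra $(CA,\delta_A)$ is cofree. That is, $f\mapsto f^\sharp=C(f)h_E$ is a bijection from functions $E\to A$ to coalgebra maps $E\to CA$, and $\varepsilon f^\sharp=f$. We have $C(g)f^\sharp=(gf)^\sharp$ for functions $g$, and $f^\sharp k=(fk)^\sharp$ for coalgebra maps $k$.

In particular $X=C1$ is terminal, and we write $p\colon E\to X$ for the unique coalgebra map. Also $h_E=\mathrm{id}^\sharp\colon E\to CE$ is an injective coalgebra map.

**(C2)** Small colimits of coalgebras exist and are computed on underlying sets. Bijective coalgebra maps are invertible. The forgetful functor is a faithful left adjoint, so a family of coalgebra maps is jointly epimorphic exactly when it is jointly surjective.

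### I.2 Sheaves

We write $\mathcal O(Y)$ for the poset of open subsets of a space $Y$, and $\mathrm{Sh}(Y)$ for its category of sheaves of sets. We use two further standard facts.

**(S1)** A map of sheaves on a space that is bijective on all stalks is invertible [MM, §II.6].

**(S2)** In the category of sheaves on a locale, every object is a colimit of subterminal objects [MM, §IX.5], and every monomorphism is regular, that is, an equalizer [MM, §IV.1].

### I.3 Density comonads

**Definition I.3.1.** Let $P\colon\mathbf B\to\mathbf{Set}$ be a functor, with $\mathbf B$ possibly large. A *density comonad* of $P$ is an endofunctor $C$ of $\mathbf{Set}$ with a universal natural transformation $\eta\colon P\Rightarrow CP$. This means that every $\theta\colon P\Rightarrow FP$, for $F$ an endofunctor of $\mathbf{Set}$, equals $\alpha P\circ\eta$ for a unique $\alpha\colon C\Rightarrow F$. The counit and comultiplication are determined by
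$$\varepsilon\,\eta_b=\mathrm{id},\qquad \delta\,\eta_b=C(\eta_b)\,\eta_b .$$
These equations say that each $(Pb,\eta_b)$ is a coalgebra.

**Lemma I.3.2.** *Let $C$ be the density comonad of $P$.*

*(a) Every element of $CA$ has the form $f^\sharp(x)$ with $b\in\mathbf B$, $f\colon Pb\to A$ and $x\in Pb$.*

*(b) The maps $p\colon Pb\to X$ form a colimit cocone of $P$.*

*Proof.* (a) Such elements form a subfunctor $\iota\colon C'\subseteq C$, and $\eta$ factors through $C'P$ since $\eta_b=\mathrm{id}^\sharp$. Universality gives $\alpha\colon C\Rightarrow C'$ with $(\iota\alpha)P\circ\eta=\eta$. Hence $\iota\alpha=\mathrm{id}$, so $C'=C$.

(b) Apply universality to the constant functor at a set $L$. Cocones from $P$ to $L$ correspond to natural transformations from $C$ to this functor. These correspond to functions $C1\to L$, because $1$ is terminal. The identity of $C1$ corresponds to the cocone with legs $C(!)\eta_b=p$. ∎

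**Example I.3.3 (Germs).** For a space $Y$, let
$$Y^\circ(A)=\sum_{y\in Y}\ \operatorname*{colim}_{U\ni y}A^U$$
be the set of germs $[f]_y$ of arbitrary functions $f\colon U\to A$ on open neighborhoods $U$ of $y$. The *germs comonad* is defined by
$$Y^\circ(g)[f]_y=[gf]_y,\qquad \varepsilon[f]_y=f(y),\qquad \delta[f]_y=\big[z\mapsto[f]_z\big]_y .$$

It is the density comonad of the inclusion $\mathcal O(Y)\to\mathbf{Set}$, with $\eta_U(y)=[\mathrm{id}_U]_y$. Indeed $[f]_y=Y^\circ(f)\eta_U(y)$, so a factorization of $\theta$ must be given by $\alpha[f]_y=F(f)\theta_U(y)$. This formula is natural in $A$, and by naturality of $\theta$ it is unchanged when $U$ shrinks. The two equations of Definition I.3.1 are the case $f=\mathrm{id}_U$ of the formulas for $\varepsilon$ and $\delta$.

## 1 Spaces

Fix a comonad $C$ on $\mathbf{Set}$. We first make its coalgebras into spaces, then compare them with sheaves on $X$, and finally determine when that comparison is an equivalence (Theorem 1.3.2).

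### 1.1 Topologies from coalgebras

The functor $C$ preserves injections: those with nonempty domain split, and the counit forces $C\varnothing=\varnothing$. For $S\subseteq E$ we therefore regard $CS$ as a subset of $CE$. Then $\varepsilon(CS)\subseteq S$, and $C(k)(CS)\subseteq C(kS)$ for every function $k$ on $E$.

**Lemma 1.1.1** ([Trn]). *For subsets $S,T\subseteq E$ we have $CS\cap CT=C(S\cap T)$.*

*Proof.* The inclusion $\supseteq$ is clear. Let $t\in CS\cap CT$ and put $c=\varepsilon(t)\in S\cap T$. For $c\in R\subseteq E$, let $r_R\colon E\to E$ fix $R$ pointwise and send everything else to $c$. Then $C(r_R)$ fixes $CR$ pointwise and takes values in $CR$. Since $r_Sr_T=r_{S\cap T}$,
$$t=C(r_S)C(r_T)(t)=C(r_{S\cap T})(t)\in C(S\cap T).\qquad ∎$$

**Definition 1.1.2.** A subset $S$ of a coalgebra $E$ is *open* if $h(S)\subseteq CS$.

**Proposition 1.1.3** (cf. [GS]).

*(a) The open subsets form a topology on $E$.*

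*(b) Coalgebra maps send open subsets to open subsets.*

*(c) An open subset $S\subseteq E$ is a subcoalgebra, and its topology is the subspace topology. Every coalgebra map into $E$ with values in $S$ is a coalgebra map into $S$.*

*(d) An injective coalgebra map is an isomorphism, and so a homeomorphism, onto an open subset.*

*Proof.* (a) The whole set is open. Unions of open sets are open because $S\mapsto CS$ is monotone, and binary intersections are open by Lemma 1.1.1.

(b) If $S$ is open, then $h(kS)=C(k)h(S)\subseteq C(k)(CS)\subseteq C(kS)$.

(c) Restrict $h$ to a function $S\to CS$. The coalgebra laws and the coalgebra map equation are inherited from $E$, because $S$, $CS$ and $CCS$ inject into $E$, $CE$ and $CCE$. For $T\subseteq S$, the condition $h(T)\subseteq CT$ means the same in $S$ as in $E$.

(d) This follows from (b), (c) and (C2). ∎

The terminal coalgebra $X$ with this topology is the *underlying space* of $C$. In [FCS] open subsets are defined as regular subobjects, and the next lemma shows that the definitions agree.

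**Lemma 1.1.4.** *The regular subobjects of a coalgebra $E$ are its open subsets.*

*Proof.* Let $k,l$ be parallel coalgebra maps out of $E$. Any coalgebra map equalizing them has open image, so it factors uniquely through the interior of $\{e: k(e)=l(e)\}$. This interior is therefore their equalizer.

Conversely, let $S$ be open, with characteristic function $\chi_S\colon E\to\{0,1\}$. The coalgebra maps $\chi_S^\sharp$ and $\chi_E^\sharp$ agree on the subcoalgebra $S$ by (C1). Applying $\varepsilon$ shows that they agree nowhere else, so $S$ is their equalizer. ∎

### 1.2 Sheaves from local sections

**Definition 1.2.1.** A *local section* of a coalgebra $E$ is a coalgebra map $s\colon U\to E$ with $U\subseteq X$ open. We call $E$ *étale* if every element has an open neighborhood on which $p$ is injective.

By terminality, $ps$ is the inclusion of $U$. So $s$ is injective, and it is a homeomorphism onto an open subset of $E$.

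**Lemma 1.2.2.**

*(a) A coalgebra is étale if and only if the images of its local sections cover it.*

*(b) For local sections $s\colon U\to E$ and $t\colon V\to E$, the set $\{x\in U\cap V: s(x)=t(x)\}$ is open.*

*Proof.* (a) The image of a local section is an open set on which $p$ is injective. Conversely, if $p$ is injective on an open set $S$, then the inverse of $p\colon S\to pS$ is a local section with image $S$, by Proposition 1.1.3(d).

(b) An equation $s(u)=t(v)$ implies $u=v$, by applying $p$. So the set in question is $p(sU\cap tV)$, which is open by Proposition 1.1.3(a) and (b). ∎

Let $NE$ be the presheaf $U\mapsto\mathbf{Set}^C(U,E)$ of local sections of $E$. It is a sheaf on $X$, because functions glue and the equation $hs=C(s)h$ can be checked on an open cover.

For a sheaf $F$ on $X$, define the coalgebra
$$KF=\operatorname*{colim}_{(U,\ a\in FU)}U,$$
the colimit being indexed by the category of elements of $F$. A cocone from this diagram to $E$ is the same as a natural transformation $F\to NE$. Hence $K\colon\mathrm{Sh}(X)\to\mathbf{Set}^C$ is left adjoint to $N$.

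By (C2), the elements of $KF$ are triples $(U,a,x)$ with $x\in U$, modulo restriction. Thus the underlying set of $KF$ is the disjoint union of the stalks of $F$, naturally in $F$. The counit of the adjunction is evaluation of germs:
$$\mathrm{ev}_E\colon KNE\to E,\qquad [s]_x\mapsto s(x).$$

**Proposition 1.2.3.**

*(a) The map $\mathrm{ev}_E$ is injective. It is invertible exactly when $E$ is étale.*

*(b) The unit $u_F\colon F\to NKF$ is invertible.*

*(c) The maps $\mathrm{ev}_{CA}$ form a comonad map $\varphi\colon X^\circ\to C$.*

*Proof.* (a) If $s(x)=t(y)$, then $x=y$, and $[s]_x=[t]_x$ by Lemma 1.2.2(b). By Lemma 1.2.2(a), $\mathrm{ev}_E$ is surjective exactly when $E$ is étale.

(b) We have $\mathrm{ev}_{KF}\circ K(u_F)=\mathrm{id}$, and $\mathrm{ev}_{KF}$ is injective. So $K(u_F)$ is bijective, which says that $u_F$ is bijective on stalks. Apply (S1).

(c) By (C1), the local sections of $CA$ over $U$ are the maps $f^\sharp$ for $f\colon U\to A$, compatibly with restriction. So the underlying set of $KN(CA)$ is $X^\circ(A)$, and evaluation becomes $\varphi_A[f]_x=f^\sharp(x)$. This is natural in $A$ and respects counits, again by (C1). It respects comultiplications because $f^\sharp$ is a coalgebra map:
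$$\varphi_{CA}\,X^\circ(\varphi_A)\,\delta[f]_x=\varphi_{CA}[f^\sharp]_x=C(f^\sharp)h(x)=\delta f^\sharp(x)=\delta\,\varphi_A[f]_x .\qquad ∎$$

### 1.3 Comonads from subbases

**Proposition 1.3.1.** *Let $C$ be the density comonad of a diagram $P$ whose colimit cocone consists of injections.*

*(a) Every coalgebra is étale.*

*(b) The images of the sets $Pb$ form a subbasis of $X=\operatorname{colim}P$.*

*Proof.* By Lemma I.3.2(b), each $p\colon Pb\to X$ is injective.

(a) For $f\colon Pb\to A$, the image of $f^\sharp$ is open in $CA$. The map $p$ is injective on this image, because the composite $pf^\sharp=p\colon Pb\to X$ is injective. These images cover $CA$ by Lemma I.3.2(a), so $CA$ is étale. Any coalgebra $E$ is isomorphic, by $h_E$, to an open subset of $CE$, so it is étale too.

(b) Identify each $Pb$ with its image, an open subcoalgebra of $X$. These subsets cover $X$, and the maps of the diagram become inclusions. Let $Y$ be the set $X$ with the topology they generate. We must show that every open $W\subseteq X$ is open in $Y$.

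The maps $Pb\to Y^\circ(Pb)$ given by $x\mapsto[\mathrm{id}_{Pb}]_x$ are natural in $b$. Universality yields $\alpha\colon C\Rightarrow Y^\circ$, and by naturality $\alpha(f^\sharp(x))=[f]_x$ for every $f\colon Pb\to A$.

Let $x\in W$, and choose $b$ with $x\in Pb$. Since $W$ is open, $\chi_W^\sharp(x)=\chi_X^\sharp(x)$, as in Lemma 1.1.4. Restricting to $Pb$ and applying $\alpha$ shows that $\chi_W$ and $\chi_X$ have the same germ at $x$ in $Y$. So $W$ contains a neighborhood of $x$ in $Y$. ∎

**Theorem 1.3.2** ([FCS, Theorem 1.2.6 and Proposition 1.2.1]). *For a comonad $C$ on $\mathbf{Set}$ with underlying space $X$, these conditions are equivalent.*

*(i) $C\cong Y^\circ$ for some topological space $Y$.*

*(ii) $C\cong X^\circ$; equivalently, $C$ is the density comonad of $\mathcal O(X)\to\mathbf{Set}$.*

*(iii) Some diagram of sets whose colimit cocone consists of injections has density comonad $C$.*

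*(iv) Some diagram of injections, indexed by a category with a terminal object, has density comonad $C$.*

*(v) The functor $\mathcal O(X)\to\mathbf{Set}^C$ is dense.*

*(vi) Each coalgebra receives a jointly epimorphic family of coalgebra maps from open subsets of $X$.*

*(vii) Each coalgebra map is a local homeomorphism.*

*(viii) $\mathbf{Set}^C$ is equivalent to the category of sheaves on a locale.*

*When they hold, $K\colon\mathrm{Sh}(X)\to\mathbf{Set}^C$ is an equivalence. Moreover, for any diagram as in (iii), the space $X$ is its colimit, with the topology generated by the diagram as a subbasis. In particular $Y\cong X$ in (i).*

*Proof.* By (C2) and Lemma 1.2.2(a), condition (vi) says that every coalgebra is étale. By Proposition 1.2.3(a), it therefore also says that every $\mathrm{ev}_E$ is invertible.

(ii) ⇒ (i) is trivial. Example I.3.3 gives (i) ⇒ (iv) and the equivalence of the two forms of (ii).

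(iv) ⇒ (iii). The colimit is the value at the terminal object, and the legs of the cocone are maps of the diagram.

(iii) ⇒ (vi) is Proposition 1.3.1(a).

(vi) ⇒ (ii). The comonad map $\varphi$ of Proposition 1.2.3(c) is invertible.

(v) ⇔ (vi). The coalgebra $KNE$ is the colimit of the canonical diagram of all maps $U\to E$ with $U\in\mathcal O(X)$. So density means precisely that every $\mathrm{ev}_E$ is invertible.

(vi) ⇒ (vii). Let $k\colon E\to E'$ be a coalgebra map, and let $s\colon U\to E$ be a local section. Both $s$ and $ks$ are homeomorphisms onto open sets, so $k$ maps $sU$ homeomorphically onto the open set $ksU$. The open sets $sU$ cover $E$.

(vii) ⇒ (vi). Each $p\colon E\to X$ is a local homeomorphism, hence locally injective.

(vi) ⇒ (viii). The counit of $K\dashv N$ is invertible, and so is the unit by Proposition 1.2.3(b). Hence $K$ is an equivalence.

(viii) ⇒ (vi). By (S2), each coalgebra is a colimit of regular subobjects of $X$. These are open subsets by Lemma 1.1.4, and colimit cocones are jointly epimorphic.

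The description of $X$ is Proposition 1.3.1(b). Applying it to $\mathcal O(Y)\to\mathbf{Set}$ gives $Y\cong X$. ∎

## Appendix A. A counterexample

Condition (iii) asserts the existence of a suitable diagram, both here and in [FCS, Theorem 1.2.6]. It cannot be strengthened to a statement about every diagram with density comonad $C$. The appendix of [FCS] contains an example for the Sierpiński space, and the following is a smaller one.

**Counterexample A.1 (Topological comonad, non-injective cocone).** Let $P$ be the diagram $1\rightrightarrows 2$ formed by the two distinct maps. A natural transformation $P\Rightarrow FP$ amounts to an element of $F1$, and so to a natural transformation $\mathrm{id}\Rightarrow F$. The density comonad of $P$ is therefore the identity, which is the germs comonad of a point. Yet the colimit of $P$ is $1$, and the leg $2\to1$ is not injective.
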